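\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\cc}{\mathbb C}
\newcommand{\zz}{\mathbb Z}
\newcommand{\aaa}{\mathbb A}
\newcommand{\pp}{\mathbb P}
\newcommand{\DD}{\mathbb D}
\newcommand{\bN}{\mathbf N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\sD}{\mathsf D}
\newcommand{\sE}{\mathsf E}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fS}{\mathfrak S}
\newcommand{\oA}{\overline A}
\newcommand{\oI}{\overline I}
\newcommand{\oM}{\overline M}
\newcommand{\oX}{\overline X}
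\newcommand{\git}{/\!\!/}
\newcommand{\inv}{^{-1}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\rO}{\mathrm O}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\USp}{\mathrm{USp}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\sgn}{\mathrm{sgn}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Strata of symplectic Uhlenbeck spaces]{Strata of symplectic Uhlenbeck spaces and the K-theoretic Nekrasov partition functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
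Let $\cU_n$ be the GIT quotient of the ADHM data of framed $\USp(N/2)$-instantons with instanton number $n$. Choy proved that $\cU_n$ is a normal variety. We determine the scheme structure of all its closed strata $\cU_n^{\le m}$, where $m$ bounds the instanton number of the smooth part. For all $n$, $m$ and even $N$ they have Du Bois singularities. Their ideals filter $\cc[\cU_n]$ with quotients $I_m\otimes\cc[S^{n-m}\aaa^2]$, where $I_m$ is the ideal of the boundary of $\cU_m$. The proof rests on a vanishing theorem for commuting pairs over the variety of complete quadrics.

As an application we describe the ADHM quotient for $\SO(4)$, and the reduced one for $\SO(3)$, for all instanton numbers. In particular the Nekrasov--Shadchin partition function of $\SO(4)$ is the product of two partition functions of $\SU(2)$ and an explicit infinite product.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
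\tableofcontents

\section{Introduction}

\subsection{}
The K-theoretic Nekrasov partition function of $\SU(N)$ collects the characters of the rings of regular functions on the framed instanton moduli spaces \cite{Nek}\cite{NY}. For a symplectic or orthogonal gauge group $K$, Nekrasov--Shadchin \cite{NS} defined a series $Z^K(\fq)$ from the Koszul complex of the ADHM equation $\mu=0$.

Choy compared these two definitions. Let $K=\USp(N/2)$. His main theorem \cite[Theorem 3.1]{C1} says that $\mu$ is flat, that $\mu\inv(0)$ and $\cU_n:=\mu\inv(0)\git\rO(n)$ are irreducible normal varieties, and that the instanton moduli space $\cM_n\subset\cU_n$ has complement of codimension $\ge2$. Hence $Z^K=\sum_n\fq^n\ch\cc[\cM_n]$. He proved the same for $\SO(N)$, $N\ge5$, in \cite{C2}.

\subsection{}
Two questions are left by these results. The first is about the boundary. The decomposition
\begin{equation}\label{eq: strata}
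\cU_n=\bigsqcup_{0\le m\le n}\cM_m\times S^{n-m}\aaa^2
\end{equation}
of \cite{C1} is set-theoretic. Let $\cU_n^{\le m}$ be the closure of the $m$-th stratum. Normality of $\cU_n^{\le n}=\cU_n$ does not tell us which functions on the other strata extend to $\cU_n$, or what singularities $\cU_n^{\le m}$ has.

The second is about $\SO(4)$ and $\SO(3)$. Their instantons come from $\SU(2)$, but their ADHM quotients are reducible \cite{C2}\cite{C3}, and $Z^K$ is not the series which $\SU(2)$ predicts. The meaning of the difference is left open in \cite[\S1.3]{C2}. The components meet along their boundaries, so this question leads back to the first.

\subsection{}
Our main result answers the first question for all $N$, $n$ and $m$ (Theorem \ref{th: Sp}). Let $I_m\subset\cc[\cU_m]$ be the ideal of $\cU_m\setminus\cM_m$. We prove that the ideal of $\cU_n^{\le m-1}$ in $\cc[\cU_n^{\le m}]$ is the whole of $I_m\otimes\cc[S^{n-m}\aaa^2]$. It follows that $\cU_n^{\le m}$ has Du Bois singularities. In particular it is seminormal, while it is never normal for $0<m<n$. It also follows that
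\begin{equation}\label{eq: intro Z}
Z^{\USp(N/2)}(\fq)=Z^{\ab}(\fq)\sum_{m\ge0}\fq^m\ch I_m,
\qquad
Z^{\ab}(\fq):=\prod_{a,b\ge0}\frac1{1-\fq\,q_1^{-a}q_2^{-b}}.
\end{equation}
So $Z^{\USp(N/2)}/Z^{\ab}$ has nonnegative coefficients. For $N=2$, Shchechkin \cite{Sh} identified this ratio with the partition function of Chern--Simons level $2$.

\subsection{}
We then treat the second question (Theorem \ref{th: SO} and Corollary \ref{cor: Z}). For $\SO(4)$ we obtain
\[
Z^{\SO(4)}(\fq;t_1,t_2)=Z^{\SU(2)}(\fq;t_1)\,Z^{\SU(2)}(\fq;t_2)\prod_{a,b\ge0}(1-\fq\,q_1^{-a}q_2^{-b}).
\]
An identity of this kind is expected in physics \cite{HZ}. Nawata--Zhu \cite[\S2.1]{NZ} checked it for $q_1q_2=1$ up to instanton number $10$. For $\SO(3)$ we determine the reduced scheme, which extends \cite[Theorem 4.3 (3)]{C1} from second Chern number $4$ to all second Chern numbers.

We do not treat the nilpotent functions for $\SO(3)$. Nor do we prove the analogue of Theorem \ref{th: Sp} for $\SO(N)$, $N\ge6$.

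\subsection{}
The proof starts from Panyushev's theorem \cite{Pa}, as the proof in \cite{C1} does. We use it to replace $\mu$ by the commutator of two symmetric matrices. Then we let the quadratic form vary and degenerate in the variety of complete quadrics \cite{DP}. Restriction to a stratum becomes restriction to a boundary divisor, and the theorem becomes the vanishing of an $H^1$. We reduce this vanishing to the flag variety by induction and Grothendieck duality.

On the flag variety we use Ginzburg's theorem on the isospectral commuting variety \cite{Gi}, and we follow his idea of obtaining vanishing from Hodge theory. The product $*$ in the induction is the Hall product of \cite{SV}. Products indexed by convex polygons are familiar from that theory, see also \cite{PT}.

\subsection{}
In \S\ref{sec: prelim} we recall the ADHM description and restate the first question as the freeness of a module. The theorems are stated in \S\ref{sec: statements}. In \S\ref{sec: quadrics} we prove the vanishing theorem. We apply it to $\Sp$-data in \S\ref{sec: proof Sp}, and to $\SO(4)$- and $\SO(3)$-data in \S\ref{sec: proof SO}.

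\section{Preliminary}\label{sec: prelim}

The ground field is $\cc$. The dual $E^\vee$ of a graded vector space is the graded dual. A complex is \emph{connective} if it has no cohomology in positive degrees.

\subsection{ADHM data}
Let $V,W$ be vector spaces, one orthogonal and the other symplectic, with $\dim W=N$. Let $\fp$ and $\fk$ be the spaces of self-adjoint and skew-adjoint endomorphisms of $V$. We set
\[
\bN:=\fp^{\oplus2}\oplus\Hom(W,V),\qquad
\mu\colon\bN\to\fk,\quad(B_1,B_2,i)\mapsto[B_1,B_2]+ii^*.
\]
For \emph{$\Sp$-data}, $V$ is orthogonal of dimension $n$, $N\ge2$ is even, and $\cU_n:=\mu\inv(0)\git\rO(V)$. For \emph{$\SO(N)$-data}, $V$ is symplectic of dimension $2n$, and $\cX^N_n:=\mu\inv(0)\git\Sp(V)$. All coordinate rings are graded by the degree of polynomials on $\bN$.

The torus $(\cc^*)^2$ acts by $(q_1B_1,q_2B_2,\sqrt{q_1q_2}\,i)$. We write $\ch$ for the character with respect to this torus and a maximal torus of the isometry group of $W$. When $\mu$ is flat, the coefficient of $\fq^n$ in $Z^K$ is the character of the coordinate ring of the quotient \cite[\S\S1.5--1.6]{C1}.

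\subsection{Known results}\label{subsec: known}
We use the following facts.
\begin{itemize}
\item[(A)] For $V$ orthogonal, the subscheme $\cC^+_n\subset\fp^{\oplus2}$ given by $[B_1,B_2]=0$ is an irreducible normal complete intersection of codimension $\dim\fk$ (\cite{Pa}, \cite[Theorem 3.3]{C1}).
\item[(B)] A point of $\cU_n$ or $\cX_n^N$ is a pair $(E,Z)$, where $E$ is a framed symplectic or orthogonal bundle on $\pp^2$ and $Z$ is an effective $0$-cycle on $\aaa^2$. Its closed orbit is that of the direct sum of a regular (stable and costable) datum for $E$ and a diagonal pair with joint spectrum $Z$, respectively $2Z$ \cite[Theorem 2.6]{C1}. We call $E$ the \emph{bundle part}.
\item[(C)] For $\Sp$-data, $\mu$ is flat and $\cU_n$ is irreducible and normal. The open subset $\cM_n$ is smooth symplectic of dimension $n(N+2)$ \cite[Theorem 3.1]{C1}. For $N=2$, $\cU_n$ is also the Uhlenbeck space of $\SU(2)$, and the Gieseker space is a symplectic resolution of it \cite[\S\S1.4, 1.6]{C1}.
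\item[(D)] For $\SO(4)$-data, $\mu$ is flat and $\mu\inv(0)$ is reduced with dense regular locus. The tensor product identifies the moduli space of bundles in $\cX_n^4$ with $\bigsqcup_{n_1+n_2=n}\cM_{n_1}\times\cM_{n_2}$, where the factors are taken for $\USp(1)$ \cite[Theorem 1.1, \S1.2]{C2}. Similarly $E\mapsto\ad E$ identifies $\cM_m$ with the moduli space of bundles in $\cX^3_{2m}$, and there are no bundles in $\cX^3_n$ for odd $n$ \cite[\S\S1.3--1.4]{C1}.
\end{itemize}

\subsection{Adding ideal instantons}\label{subsec: module}
Consider $\Sp$-data. Let $A_n:=\cc[\cU_n]$ and $\Lambda_j:=\cc[S^j\aaa^2]$, so that $Z^{\ab}=\sum_j\fq^j\ch\Lambda_j$. Direct sum with a diagonal pair defines
\[
\sigma_m\colon\cU_m\times S^{n-m}\aaa^2\to\cU_n,\qquad r_m:=\sigma_m^*\colon A_n\to A_m\otimes\Lambda_{n-m}.
\]
The morphism $\sigma_m$ is finite, since it is homogeneous and only the origin maps to the origin. Its image is $\cU_n^{\le m}$, which we endow with the reduced structure. Let
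\[
\Phi^mA_n:=\bigcap_{m'<m}\ker r_{m'},\qquad I_m:=\Phi^mA_m.
\]
Thus $\Phi^mA_n$ is the ideal of $\cU_n^{\le m-1}$, and $I_0=\cc$.

Addition of cycles makes $S:=\bigoplus_j\Lambda_j^\vee$ into the polynomial algebra $\Sym(\Lambda_1^\vee)$. The maps $r_m$ make $M:=\bigoplus_nA_n^\vee$ into an $S$-module. It is graded by $n$ and by the polynomial degree, with finite dimensional pieces.

We also need the rings
\[
\oA_n:=\cc[\cC_n^+\times\Hom(W,V)]^{\rO(V)},
\]
obtained by dropping $ii^*$ from $\mu$. They are reduced by (A). The same definitions give $r_m$, $\Phi^m\oA_n$, $\oI_m$ and $\oM$.

\begin{lem}\label{lem: free}
$(1)$ The map $r_m$ induces an injection
\[
\Phi^mA_n/\Phi^{m+1}A_n\to I_m\otimes\Lambda_{n-m}.
\]
It is bijective for all $m\le n$ if and only if $M$ is a free $S$-module. The same holds for $\oA_n$ and $\oM$.

$(2)$ If $\oM$ is free, so is $M$.
\end{lem}

\begin{proof}
(1) Let $M^{<m}$ be the submodule generated by the $A_{m'}^\vee$ with $m'<m$. Its annihilator in $A_n$ is $\Phi^mA_n$. Choose a graded complement $C_m$ of $M^{<m}\cap A_m^\vee$ in $A_m^\vee$. Then $I_m=C_m^\vee$. The maps in the statement are dual to the surjections $S\otimes C_m\to M^{<m+1}/M^{<m}$. These are all bijective exactly when the minimal generating space $\bigoplus C_m$ generates freely.

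(2) Filter $\cc[\mu\inv(0)]$ by the order of vanishing in $i$. The initial forms of the components of $\mu$ are the components of $[B_1,B_2]$, which form a regular sequence by (A). So the associated graded ring is $\cc[\cC^+_n\times\Hom(W,V)]$. Taking invariants, we get a filtration of $A_n$ with associated graded $\oA_n$. It is finite in each degree and is preserved by $r_m$. Hence $M$ is filtered by submodules with associated graded $\oM$, and a homogeneous basis of $\oM$ lifts to one of $M$.
\end{proof}

\section{Geometry of the strata: statements}\label{sec: statements}

\begin{thm}\label{th: Sp}
Let $K=\USp(N/2)$ with $N\ge2$ even, and let $0\le m\le n$.

$(1)$ $M$ is a free $S$-module. Equivalently, $r_m$ induces isomorphisms
\[
\Phi^mA_n/\Phi^{m+1}A_n\cong I_m\otimes\cc[S^{n-m}\aaa^2].
\]

$(2)$ $\cU_n^{\le m}$ is an irreducible variety with Du Bois singularities, and $\sigma_m$ is its normalization. It is normal if and only if $m=0$ or $m=n$.

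$(3)$ Each $f\in I_m$ extends to a function $\tilde f$ on the set $\bigsqcup_{k\ge0}\cM_k$ such that $\tilde f=0$ on $\cM_k$ for $k<m$, and $(E,Z)\mapsto\tilde f(E)$ is regular on every $\cU_k$.
\end{thm}

The proof is given in \S\ref{sec: proof Sp}. In the next theorem, proved in \S\ref{sec: proof SO}, the ideals $I_m$ are those for $\USp(1)=\SU(2)$. We filter the coordinate rings by the ideals of the closed subsets on which $c_2$ of the bundle part is bounded.

\begin{thm}\label{th: SO}
For all $n$, the schemes $\cX^4_n$ and $(\cX_n^3)_\red$ are seminormal. There are equivariant isomorphisms
\begin{align*}
\operatorname{gr}\cc[\cX_n^4]&\cong\bigoplus_{m_1+m_2\le n}I_{m_1}\otimes I_{m_2}\otimes\cc[S^{n-m_1-m_2}\aaa^2],\\
\operatorname{gr}\cc[(\cX_n^3)_\red]&\cong\bigoplus_{2m\le n}I_m\otimes\cc[S^{n-2m}\aaa^2].
\end{align*}
\end{thm}

Taking characters in the two theorems, and using the flatness in (C) and (D), we get the following. Here $t,t_1,t_2$ are coordinates on maximal tori of $\SU(2)$, acting through $\SU(2)\to\SO(3)$ and $\SU(2)^2\to\SO(4)$.

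\begin{cor}\label{cor: Z}
The formula \eqref{eq: intro Z} holds for every even $N\ge2$. Moreover
\begin{align*}
Z^{\SO(4)}(\fq;t_1,t_2)&=\frac{Z^{\SU(2)}(\fq;t_1)\,Z^{\SU(2)}(\fq;t_2)}{Z^{\ab}(\fq)},\\
\sum_{n\ge0}\fq^n\ch\cc[(\cX^3_n)_\red]&=\frac{Z^{\ab}(\fq)}{Z^{\ab}(\fq^2)}\,Z^{\SU(2)}(\fq^2;t).
\end{align*}
\end{cor}

\section{Commuting pairs over complete quadrics}\label{sec: quadrics}

In this section $V$ is a vector space of dimension $n\ge1$ with no fixed form. Let $G:=\GL(V)$ and $\fg:=\Lie G$. The goal is Proposition \ref{prop: vanishing}.

\subsection{Complete quadrics}
Let $X\subset\pp(S^2V^\vee)$ be the affine variety of nondegenerate quadratic forms up to scalar. The variety of complete quadrics $\oX=\oX(V)$ is the closure of $X$ in $\prod_{m=1}^{n-1}\pp(S^2\wedge^mV^\vee)$. Let $H_m$ be the pullback of $\cO(1)$ from the $m$-th factor, $H_0:=\cO$ and $H_n:=(\det V)^{2}\otimes\cO$. For $\lambda=\sum\lambda_me_m\in\zz^n$ we put
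\[
L_\lambda:=\bigotimes_m(H_m\otimes H_{m-1}\inv)^{\lambda_m},\qquad|\lambda|:=\sum_m\lambda_m.
\]
We recall the structure of $\oX$ from \cite{DP}.
\begin{itemize}
\item[(Q1)] $\oX$ is smooth. The complement of $X$ is a simple normal crossing divisor $D=D_1+\dots+D_{n-1}$, and $\cO(D_m)=L_{e_m-e_{m+1}}$. The variety $\oX$ is covered by translates of a chart which is the product of a maximal unipotent subgroup and the affine space of the forms $\mathrm{diag}(1,s_1,s_1s_2,\dots,s_1\cdots s_{n-1})$. In this chart $D_m=\{s_m=0\}$.
\item[(Q2)] Write $V=V'\oplus V''$ with $\dim V'=m$, and let $P$ be the stabilizer of $V''$. Then $D_m=G\times_P(\oX(V')\times\oX(V''))$, where $(Q',Q'')$ is the limit of $Q'\oplus sQ''$ as $s\to0$. The bundle $L_\lambda$ restricts to $L_{\lambda'}\boxtimes L_{\lambda''}$, where $\lambda=(\lambda',\lambda'')\in\zz^m\times\zz^{n-m}$.
\item[(Q3)] The action map $\fg\otimes\cO\to T_{\oX}(-\log D)$ is surjective.
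\end{itemize}
For $J\subset\{1,\dots,n-1\}$ let $D_J:=\bigcap_{m\in J}D_m$. The smallest of these is the flag variety $\cB$.

The self-adjoint and the skew-adjoint endomorphisms form subbundles $\fp,\fk$ of $\fg\otimes\cO_X$. They extend to subbundles on $\oX$. Indeed, at the diagonal forms of (Q1) they have the bases
\[
\{E_{aa}\}\cup\{E_{ba}+s_a\cdots s_{b-1}E_{ab}\}_{a<b},\qquad
\{E_{ba}-s_a\cdots s_{b-1}E_{ab}\}_{a<b}.
\]
These bases also show the following.
\begin{itemize}
\item[(Q4)] Over $\oX(V')\times\oX(V'')$, the bundles $\fp$ and $\fk$ are the preimages in $\Lie P$ of $\fp'\oplus\fp''$ and $\fk'\oplus\fk''$. Over $\cB$ they are the bundles $\fb$ and $\fn$ of Borel subalgebras and their nilradicals.
\end{itemize}
By continuity $[\fp,\fp]\subset\fk$, the fibres of $\fp$ are closed under taking powers, and $\fk=\fp^\perp$ for the trace form. The kernel of the map in (Q3) is $\fk\oplus\cO\cdot\mathrm{Id}$. Therefore
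\begin{equation}\label{eq: det}
\det\fp\cong\det\fk\cong\omega_{\oX}(D).
\end{equation}

\subsection{Koszul complexes and the Hall product}
Let $\cK_G$ be the Koszul dg algebra of the commutator $\fg\times\fg\to\fg$, placed in degrees $\le0$. Let $\sD_n$ be the derived category of $G$-equivariant dg $\cK_G$-modules. We write $\sD^{\le e}$ and $\sD^{\ge e}$ for the usual conditions on cohomology. The cohomology modules are supported on the commuting variety $\cC\subset\fg\times\fg$, which is irreducible of dimension $n^2+n$.

Let $\mathbb V$ be the total space of $\fp\oplus\fp$ over $\oX$. The commutator is a section of $\fk$ on $\mathbb V$. Let $\cK$ be its Koszul complex. The inclusions $\fp,\fk\subset\fg$ make $\cK$ a sheaf of dg $\cK_G$-algebras. For an equivariant quasi-coherent sheaf $\cF$ on $\oX$ we define
\[
R(\cF):=R\Gamma(\mathbb V,\cK\otimes\cF)\in\sD_n.
\]
Short exact sequences give distinguished triangles. If $\cF$ is coherent, the total cohomology of $R(\cF)$ is finitely generated over $\cc[\fg\times\fg]$, as $\mathbb V\to\fg\times\fg$ is proper. We abbreviate
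\[
R(\lambda):=R(L_\lambda),\qquad R_J(\lambda):=R(L_\lambda|_{D_J}),\qquad\Gamma(\lambda):=R(L_\lambda|_\cB).
\]

Let $P$ be as in (Q2), with Levi quotient $G'\times G''$. Define $\cK_P$ by the commutator of $\Lie P$. It is free as a graded algebra over $\cK_{G'}\otimes\cK_{G''}$. The Hall product $\sD_m\times\sD_{n-m}\to\sD_n$ is
\[
F'*F'':=R\mathrm{Ind}_P^G\bigl(\cK_P\otimes_{\cK_{G'}\otimes\cK_{G''}}(F'\otimes F'')\bigr).
\]
It is exact in each variable. By (Q4), the dg algebra $\cK$ over $\oX(V')\times\oX(V'')$ is obtained from $\cK'\boxtimes\cK''$ by the base change $\cK_{G'}\otimes\cK_{G''}\to\cK_P$. So (Q2) gives, for $m\in J$,
\begin{equation}\label{eq: Hall}
R_J(\lambda)=R_{J'}(\lambda')*R_{J''}(\lambda''),
\end{equation}
where $J'$ and $J''$ come from the elements of $J$ below and above $m$. This is compatible with restriction to smaller strata and with multiplication by the equations of the other $D_a$. In particular $\Gamma(\lambda)=\Gamma(\lambda')*\Gamma(\lambda'')$.

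\subsection{The flag variety}
Let $\fh=\cc^n$ be the abstract Cartan algebra. The isospectral commuting variety is the reduced subvariety of $\cC\times\fh\times\fh$ consisting of commuting pairs with an ordering of their joint spectrum. The symmetric group $\fS_n$ acts on it.

\begin{thm}[{Ginzburg \cite[\S\S1.3, 1.6]{Gi}}]\label{th: Ginzburg}
The complex $\Gamma:=\Gamma(0)$ is concentrated in degree $0$. It is the coordinate ring of the normalization of the isospectral commuting variety, and this normalization is irreducible and Cohen--Macaulay.
\end{thm}

Thus $\Gamma$ is a torsion-free Cohen--Macaulay $\cc[\cC]$-module with an $\fS_n$-action. Its invariant part $\Gamma^{\fS_n}$ and its sign part $\Gamma^{\sgn}$ are direct summands in $\sD_n$.

\begin{lem}\label{lem: dominant}
If $\lambda_1\ge\dots\ge\lambda_n$, then $\Gamma(\lambda)$ is connective.
\end{lem}

\begin{proof}
Let $Y$ be the total space of $\fb$ over $\cB$, with tautological section $B_1$. It has dimension $n^2$ and trivial canonical bundle. We first show
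\begin{equation}\label{eq: Nakano}
H^q(Y,\Omega_Y^k\otimes L_\lambda)=0\quad\text{for }k+q>n^2.
\end{equation}
We use the following form of the Akizuki--Nakano theorem (\cite{EV}, \cite[Theorem 2.4.1]{dCM}). Let $\phi\colon\overline Y\to Y'$ be a morphism of projective varieties, with $\overline Y$ smooth and $\dim\overline Y\times_{Y'}\overline Y=\dim\overline Y$. If $L$ is ample on $Y'$, then $H^q(\overline Y,\Omega^k\otimes\phi^*L)=0$ for $k+q>\dim\overline Y$.

Take $\overline Y=\pp(\fb\oplus\cO)$ and $Y'=\cB'\times\pp(\fg\oplus\cc)$, where $\cB'$ is the partial flag variety to which $L_\lambda$ descends as an ample bundle. Over the pairs of flags in relative position $w$, the fibre product has dimension at most $(\dim\cB+\ell(w))+(\operatorname{rk}\fb-\ell(w))=n^2$. So the theorem applies to $L_\lambda\otimes\cO(l)$ for all $l\ge1$. The direct limit over $l$ gives \eqref{eq: Nakano}.

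The direct image of $\cK|_\cB$ on $Y$ is the symmetric algebra of the complex $\fn^\vee\to\fb^\vee$ in degrees $-1,0$, dual to $\ad B_1\colon\fb\to\fn$. The second matrix $B_2$ and its ordered eigenvalues make it a module over $\cc[\fg\times\fh]$. Its derived fibre at $0\in\fg\times\fh$ is the symmetric algebra of the complex
\[
\fn^\vee\oplus\fg^\vee\oplus\fh^\vee\to\fb^\vee.
\]
By the trace form this is a surjection $\fg/\fb\oplus\fg\oplus\fh\to\fg/\fn$. Up to signs on the summands, it is the differential of the section $B_1-h$ of $\fg/\fn$ which cuts out $Y$ in $\cB\times\fg\times\fh$. So its kernel is $T_Y$. Since $\wedge^pT_Y\cong\Omega_Y^{n^2-p}$, we get
\[
\Gamma(\lambda)\otimes^L_{\cc[\fg\times\fh]}\cc\cong\bigoplus_pR\Gamma(Y,\Omega_Y^{n^2-p}\otimes L_\lambda)[p].
\]
This is connective by \eqref{eq: Nakano}. The top cohomology of $\Gamma(\lambda)$ is nonnegatively graded by the degree in $B_2$. By Nakayama's lemma it contributes to the derived fibre, so it lies in degree $\le0$.
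\end{proof}

\subsection{Duality and the generic fibre}
For complexes of $\cc[\fg\times\fg]$-modules with finitely generated total cohomology, let
\[
\DD F:=R\Hom_{\cc[\fg\times\fg]}(F,\cc[\fg\times\fg])[n^2-n].
\]
Note that $n^2-n$ is the codimension of $\cC$. So if $F$ is supported in codimension $\ge c$ in $\cC$, then
\begin{equation}\label{eq: grade}
F\in\sD^{\le e}\ \Longrightarrow\ \DD F\in\sD^{\ge c-e}.
\end{equation}
By \eqref{eq: det} we have $\omega_{\mathbb V}\otimes\det\fk\cong\cO(-D)$. Also $\dim\mathbb V-\operatorname{rk}\fk=\dim\cC+n-1$. Grothendieck duality and the self-duality of the Koszul complex give
\begin{equation}\label{eq: duality}
\DD R(L)\cong R(L\inv(-D))[n-1]
\end{equation}
for every line bundle $L$ on $\oX$.

\begin{lem}\label{lem: generic}
Outside a closed subset of codimension $\ge1$ in $\cC$, we have $R(\cO)=\cO_\cC$ and $R(H_1\inv)=0$. If $n=2$, this holds outside a closed subset of codimension $\ge2$.
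\end{lem}

\begin{proof}
Suppose $B_1\in\fp_x$ has distinct eigenvalues. Its centralizer is spanned by its powers, so lies in $\fp_x$. Thus $\ad B_1\colon\fp_x\to\fk_x$ has kernel of dimension $n$, and is surjective. Over the locus of such $B_1$, the complex $\cK$ therefore resolves a smooth irreducible variety, namely the bundle of centralizers over an open subset of the total space of $\fp$.

By conjugating $B_1$ to diagonal form, we see that this variety is an \'etale locally trivial fibration over an open subset of $\cC$. The fibre is the set of $x\in\oX$ such that $\fp_x$ contains the diagonal matrices. It is smooth and projective, and its intersection with $X$ is dense in it. That intersection consists of the nondegenerate diagonal forms. So the fibre maps birationally to the space $\pp^{n-1}\subset\pp(S^2V^\vee)$ of diagonal forms. The first assertion now follows from the cohomology of $\cO$ and $\cO(-1)$ on $\pp^{n-1}$.

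If $n=2$, the centralizer of any non-scalar $B_1$ is spanned by its powers. Moreover $B_1\in\fp_x$ is one nontrivial linear equation on $x\in\oX=\pp^2$. So the same argument gives a bundle of lines over the smooth locus of $\cC$ where $B_1$ is not scalar, and likewise for $B_2$. The pairs of scalars have codimension $4$ in $\cC$.
\end{proof}

\subsection{The vanishing theorem}
By a \emph{polygon} we mean a concave piecewise linear function $h$ on $[0,n]$ with $h(0)=0$, whose graph has all its vertices, including the end points, in $\zz^2$. We define $\lambda(h)\in\zz^n$ by
\[
\lambda(h)_1+\dots+\lambda(h)_m=\lfloor h(m)\rfloor.
\]
In general $\lambda(h)$ is not dominant.

\begin{prop}\label{prop: vanishing}
For every polygon $h$, the complex $R(\lambda(h))$ is connective.
\end{prop}

\begin{proof}
For real numbers $a\le b$, let $\sE_n[a,b]\subset\sD_n$ be the class of finite iterated extensions of direct summands of the $\Gamma(\lambda)$ with $b\ge\lambda_1\ge\dots\ge\lambda_n\ge a$. We include the zero object. Its objects are connective by Lemma \ref{lem: dominant}. By \eqref{eq: Hall},
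\begin{equation}\label{eq: E}
\sE_m[c,b]*\sE_{n-m}[a,c]\subset\sE_n[a,b]\qquad(a\le c\le b).
\end{equation}
Let $T_d:=R(\lambda(h))$ for the linear polygon $h$ with $h(n)=d$. We prove the following by induction on $n$.
\begin{itemize}
\item[(a)] The restriction $R(\cO)\to\Gamma$ is an isomorphism onto $\Gamma^{\fS_n}$.
\item[(b)] $T_d=0$ if $n$ does not divide $d$.
\item[(c)] If the slopes of $h$ lie in $[a,b]$, then $R(\lambda(h))\in\sE_n[a,b]$.
\end{itemize}
For $n=1$ we have $\oX=\cB$, and there is nothing to prove. Let $n\ge2$.

\smallskip
\emph{Step 1. If $h$ has slopes in $[a,b]$ and $h(n)=d$, then the cone of $T_d\to R(\lambda(h))$ lies in $\sE_n[a,b]$.}

Suppose $h$ is not linear, and take a vertex $(m,h(m))$ with $0<m<n$. Let $h^-$ be the upper convex hull of the other lattice points lying on or below the graph of $h$. It is a polygon with the same end points and with slopes in $[a,b]$. Since we removed an extreme point, $L_{\lambda(h^-)}=L_{\lambda(h)}(-D_m)$. By \eqref{eq: Hall} the cone of $R(\lambda(h^-))\to R(\lambda(h))$ is $R(\lambda(h'))*R(\lambda(h''))$, where $h',h''$ are the two parts of $h$. It lies in $\sE_n[a,b]$ by (c) in smaller ranks and \eqref{eq: E}. After finitely many such steps we reach the linear polygon.

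\smallskip
\emph{Step 2. $T_d\in\sD^{\le1}$ for all $d$.}

Take the direct limit over the polygons with $h(n)=d$. The limit of the $L_{\lambda(h)}$ is the direct image of $H_1^d|_X$. Since $X$ is affine, the limit of the $R(\lambda(h))$ is connective. The cone of the map from $T_d$ to this limit is connective by Step 1. The claim follows.

\smallskip
\emph{Step 3. Proof of \textup{(b)}.}

Let $n\nmid d$, and let $L$ and $L^-$ be the line bundles defining $T_d$ and $T_{-d}$. Let $J_0$ be the set of $m$ with $0<m<n$ and $md/n\in\zz$. Comparing partial sums, we find
\[
L\inv(-D)=L^-\Bigl(-\sum_{m\in J_0}D_m\Bigr).
\]
For $\emptyset\ne J\subset J_0$, the complex $R(L^-|_{D_J})$ is a Hall product of complexes of linear polygons of smaller rank and of the same nonintegral slope. It vanishes by induction. Hence \eqref{eq: duality} and Step 2 give
\[
\DD T_d\cong T_{-d}[n-1]\in\sD^{\le2-n}.
\]
If $T_d$ is supported in codimension $\ge c$, then $\DD T_d\in\sD^{\ge c-1}$ by \eqref{eq: grade} and Step 2. So $T_d=T_{-d}=0$ as soon as $c+n\ge4$. This settles $n\ge4$.

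If $n=2$ or $3$, then $d\equiv\pm1$ modulo $n$. Since $T_{d+n}$ is $T_d$ twisted by a character, it suffices to treat $T_{-1}=R(H_1\inv)$. Lemma \ref{lem: generic} gives the required bound on $c$.

\smallskip
\emph{Step 4. Proof of \textup{(a)}.}

Let $J\ne\emptyset$, and let $\fS_J\subset\fS_n$ be the Young subgroup whose blocks are separated by $J$. By \eqref{eq: Hall} and (a) in smaller ranks, $R_J(0)\to\Gamma$ is the inclusion of a direct summand. Where $B_1$ has distinct eigenvalues, the invariant flags of type $J$ are the ordered partitions of the set of eigenlines, and this summand is $\Gamma^{\fS_J}$. Two direct summands of a torsion-free module which agree generically are equal. So $R_J(0)=\Gamma^{\fS_J}$.

Resolve $\cO_D$ by the $\cO_{D_J}$. The cohomology of $R(\cO_D)$ is then that of the complex
\[
\bigoplus_{|J|=1}\Gamma^{\fS_J}\to\bigoplus_{|J|=2}\Gamma^{\fS_J}\to\dots\to\Gamma.
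\]
This is the $\fS_n$-invariant part of the tensor product of $\Gamma$ with the cochains of the Coxeter complex, a sphere of dimension $n-2$. So its cohomology consists of $\Gamma^{\fS_n}$ in degree $0$ and $\Gamma^{\sgn}$ in degree $n-2$.

Let $F$ be the fibre of the composite $R(\cO)\to\Gamma\to\Gamma^{\fS_n}$, where the second map is averaging. The composite factors through $R(\cO_D)$. The octahedral axiom gives a triangle
\begin{equation}\label{eq: triangle}
R(\cO(-D))\to F\to\Gamma^{\sgn}[2-n].
\end{equation}
We have $F\in\sD^{\le1}$ by Step 2, and $F$ is supported in codimension $\ge1$ by Lemma \ref{lem: generic}. By \eqref{eq: grade}, both $\DD F$ and $\DD\Gamma^{\fS_n}$ lie in $\sD^{\ge0}$. Hence so does $\DD R(\cO)$. By \eqref{eq: duality} this means $R(\cO(-D))\in\sD^{\ge n-1}$.

Now \eqref{eq: triangle} shows that $H^e(F)=0$ for $e<n-2$, and that $H^{n-2}(F)$ embeds in $\Gamma^{\sgn}$. The former module is torsion and the latter is torsion-free. Thus $F\in\sD^{\ge n-1}$. For $n\ge3$ this forces $F=0$.

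Let $n=2$. Then \eqref{eq: triangle} gives $R(\cO(-D))\in\sD^{\le1}$, so $\DD R(\cO)$ is connective. So is $\DD\Gamma^{\fS_2}$, as $\Gamma^{\fS_2}$ is Cohen--Macaulay. Hence $\DD F\in\sD^{\le0}$. But $F$ is supported in codimension $\ge2$, so $\DD F\in\sD^{\ge1}$. Again $F=0$.

Thus $R(\cO)$ is a direct summand of $\Gamma$. It agrees with $\Gamma^{\fS_n}$ generically, hence everywhere. This proves (a).

\smallskip
\emph{Step 5. Proof of \textup{(c)}.}

If $d=nk$ with $k\in\zz$, then $T_d$ is a direct summand of $\Gamma(k,\dots,k)$ by (a). Otherwise $T_d=0$ by (b). Since $d/n\in[a,b]$, assertion (c) follows from Step 1.
\end{proof}

\section{Strata of the moduli spaces of $\Sp$-data}\label{sec: proof Sp}

We now prove Theorem \ref{th: Sp}. The notation of \S\ref{sec: quadrics} is kept.

\subsection{Invariants}
For $F\in\sD_n$ let
\[
\langle F\rangle:=\bigl(F\otimes\cc[\Hom(W,V)]\bigr)^G.
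\]
As $G$ is reductive, this is connective whenever $F$ is. Let $\oA_n^d$ be the part of $\oA_n$ of degree $2d$ in $i$. There is no part of odd degree, because $-1\in\rO(V)$. We have $\oA_n^0=\Lambda_n$, since $S^n\aaa^2\to\cC_n^+\git\rO(V)$ is bijective by (B) and its target is normal by (A).

\begin{lem}\label{lem: weights}
$(1)$ Let $\lambda=(\lambda',\lambda'')\in\zz^m\times\zz^{n-m}$ with $0<m<n$. Then
\[
\langle R_{\{m\}}(\lambda)\rangle=
\begin{cases}
0&\text{if }|\lambda''|<0,\\
\langle R(\lambda')\rangle\otimes R(\lambda'')^{G''}&\text{if }|\lambda''|=0.
\end{cases}
\]

$(2)$ $\langle R(de_1)\rangle=\oA_n^d$ for $d\ge0$. In particular $R(0)^G=\Lambda_n$.

$(3)$ Under these identifications, the restriction $\langle R(de_1)\rangle\to\langle R_{\{m\}}(de_1)\rangle$ is $r_m\colon\oA_n^d\to\oA_m^d\otimes\Lambda_{n-m}$.
\end{lem}

\begin{proof}
(1) Let $\mathfrak u=\Hom(V',V'')$ be the nilradical of $\Lie P$. By \eqref{eq: Hall} and Frobenius reciprocity, the left hand side is a complex of rational $P$-cohomology. It is computed by the $G'\times G''$-invariants in the Chevalley--Eilenberg complex
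\[
\wedge^\bullet\mathfrak u^\vee\otimes\cK_P\otimes_{\cK_{G'}\otimes\cK_{G''}}\bigl(R(\lambda')\otimes R(\lambda'')\bigr)\otimes\cc[\Hom(W,V)].
\]
Consider the weights of the scalars in $G''$. The factor $R(\lambda')\otimes R(\lambda'')$ has weight $2|\lambda''|$, and $\cc[\Hom(W,V')]$ has weight $0$. All the remaining generators lie in copies of $\mathfrak u^\vee$ or in $\Hom(W,V'')^\vee$, and have weight $-1$. Taking the part of weight $0$ proves (1). In the second case the isomorphism is given by restriction to block diagonal $B_1,B_2$ and to $i\in\Hom(W,V')$.

(2) Let $\lambda=de_1+\sum_ak_a(e_a-e_{a+1})$ with all $k_a\ge0$. If $k_m>0$, then $\langle R_{\{m\}}(\lambda)\rangle=0$ by (1). So allowing poles along $D$ does not change $\langle R(de_1)\rangle$, and we may compute it over $X$.

Sections of $H_1^d$ on $X$ are homogeneous functions of degree $d$ on the space $G/\rO(n)$ of nondegenerate forms. Over each such form, $\cK$ resolves $\cc[\cC_n^+]$ by (A). So the $G$-invariants are the $\rO(n)$-invariant functions on $\cC_n^+\times\Hom(W,V)$ of degree $2d$ in $i$.

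(3) Take nondegenerate forms $Q',Q''$, commuting self-adjoint pairs $B',B''$ for them, and $i\in\Hom(W,V')$. The points $(Q'\oplus sQ'',B'\oplus B'',i)$ with $s\ne0$ lie in one $G$-orbit. So an invariant section of $H_1^d$ has the same value at $s=1$ as in the limit $s\to0$. By (Q2), the two maps in (3) give the same functions on closed points. They are equal, since $\oA_m\otimes\Lambda_{n-m}$ is reduced.
\end{proof}

\subsection{Proof of Theorem \ref{th: Sp} (1)}
By Lemma \ref{lem: free} it suffices to show that
\begin{equation}\label{eq: onto}
r_m\colon\Phi^m\oA_n^d\to\oI_m^d\otimes\Lambda_{n-m}
\end{equation}
is surjective for all $m\le n$ and $d\ge0$. If $d=0$, then $r_0$ is bijective and $\oI^0_m=0$ for $m>0$, so this is clear. Let $d\ge1$. Then $r_0=0$ and $\oI_0^d=0$, so $\Phi^1\oA_n^d=\oA_n^d$.

For $1\le m\le n$ put
\[
\lambda^m:=(d-1)e_1+e_m,\qquad F_n^m:=\langle R(\lambda^m)\rangle.
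\]
Let $h$ be the upper convex hull of $(0,0)$, $(1,d-1)$, $(m,d)$ and $(n,d)$. Then $\lambda^m=\lambda(h)$. By Proposition \ref{prop: vanishing}, all the $F_n^m$ are connective.

We have $L_{\lambda^{m+1}}=L_{\lambda^m}(-D_m)$. So Lemma \ref{lem: weights} gives $F_n^1=\oA_n^d$ and triangles
\begin{equation}\label{eq: F}
F_n^{m+1}\to F_n^m\to F_m^m\otimes\Lambda_{n-m}\qquad(1\le m<n).
\end{equation}
We claim that $F_n^m\to F_n^1$ identifies $F_n^m$ with $\Phi^m\oA_n^d$, placed in degree $0$. We use induction on $n$, and then on $m$. If the claim holds for $F_n^m$ and $F_m^m$, then the second map in \eqref{eq: F} is \eqref{eq: onto} by Lemma \ref{lem: weights} (3). Its cokernel is $H^1(F_n^{m+1})=0$. So \eqref{eq: onto} is surjective, and $F_n^{m+1}$ is its kernel $\Phi^{m+1}\oA_n^d$. This proves the claim and the surjectivity for $m<n$. For $m=n$ the map \eqref{eq: onto} is the identity. \qed

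\subsection{Proof of Theorem \ref{th: Sp} (2)}
First, $\cU_m$ has symplectic singularities. For $N=2$ this follows from the resolution in (C). For $N\ge4$, the complement of $\cM_m$ has codimension $\ge4$ by \eqref{eq: strata}, so the symplectic form extends to a resolution by Flenner's theorem \cite{Fl}. Symplectic singularities are rational \cite{Be}, and rational singularities are Du Bois \cite{Ko}. The Du Bois property passes to products with affine spaces and to quotients by finite groups \cite{Ko}. Hence it passes to products with $S^j\aaa^2$.

We use induction on $m$, for all $n$ at once. For $m=0$, part (1) gives $\cU_n^{\le0}=S^n\aaa^2$. For $m>0$ let
\[
Y:=\cU_n^{\le m}\supset Y':=\cU_n^{\le m-1},\qquad
\widetilde Y:=\cU_m\times S^{n-m}\aaa^2\supset\widetilde Y':=\cU_m^{\le m-1}\times S^{n-m}\aaa^2.
\]
By (1), $\sigma_m$ identifies the ideal of $Y'$ in $\cc[Y]$ with the ideal of $\widetilde Y'$ in $\cc[\widetilde Y]$. So the finite morphism $\sigma_m$ is an isomorphism over $Y\setminus Y'$, and is therefore the normalization. Moreover
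\[
0\to\cO_Y\to\cO_{Y'}\oplus\sigma_{m*}\cO_{\widetilde Y}\to\sigma_{m*}\cO_{\widetilde Y'}\to0
\]
is exact. It maps to the corresponding distinguished triangle of the Du Bois complexes $\underline\Omega^0$ \cite[\S4]{DB}. The varieties $Y'$, $\widetilde Y$ and $\widetilde Y'$ are Du Bois, by induction and the previous paragraph. Hence so is $Y$.

If $0<m<n$, then $\sigma_m$ is not injective, since a reduced cycle of degree $n$ has several subcycles of degree $m$. So $Y$ is not normal. \qed

\subsection{Proof of Theorem \ref{th: Sp} (3)}
We may assume that $f$ is homogeneous. By (1) we have $M=\bigoplus_kS\otimes C_k$, with $C_k$ as in the proof of Lemma \ref{lem: free}. Pairing with the constant functions $1\in\Lambda_j$ gives an algebra homomorphism $\epsilon\colon S\to\cc$. Define a linear form on $M$ to be $\epsilon\otimes f$ on $S\otimes C_m$ and $0$ on the other summands. Its restriction to $A_k^\vee$ is a homogeneous element $f_k\in A_k$.

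By construction $f_k=0$ for $k<m$, $f_m=f$, and $r_{k'}(f_k)=f_{k'}\otimes1$ for $k'\le k$. The last equality says that $f_k(E,Z)=f_{k'}(E)$ for $E\in\cM_{k'}$. So we can take $\tilde f:=f_k$ on $\cM_k$. \qed

\section{Moduli spaces of $\SO(4)$- and $\SO(3)$-data}\label{sec: proof SO}

Here we prove Theorem \ref{th: SO}. Throughout, $\cU_m$, $\cM_m$ and $I_m$ refer to $\USp(1)$.

\subsection{Seminormality for $\SO(4)$}
As in Kraft--Procesi's study of nilpotent orbits \cite{KP}, we check seminormality in codimension one on a complete intersection and then take invariants. The dimension estimate is the usual one for null cones, cf.\ \cite{CB} for quivers.

\begin{lem}\label{lem: seminormal}
$\cX_n^4$ is seminormal.
\end{lem}

\begin{proof}
Let $G:=\Sp(V)$ with Lie algebra $\fk$. By (D), $\mu\inv(0)$ is a reduced complete intersection of dimension $\dim\bN-\dim G=\frac12\dim\bN+2n$. It is smooth along the regular locus.

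Let $x\in\mu\inv(0)$ have a closed orbit, with stabilizer $H$. Let $T:=(\fk x)^\perp/\fk x$, with moment map $\mu_T$ for $H$. By the symplectic slice theorem (see \cite[\S3]{HSS}), $\mu\inv(0)$ is isomorphic to $G\times_H\mu_T\inv(0)$, \'etale locally over the quotient near $x$.

Write $T=T^H\oplus T_0$. We claim that the intersection of $\mu_T\inv(0)$ with the null cone of $T_0$ has dimension $\le\frac12\dim T_0$. By the Hilbert--Mumford criterion, it is a finite union of sets $H\cdot Y$, where $Y\subset\mu_T\inv(0)$ lies in the sum of the positive weight spaces of a cocharacter. That sum is isotropic, and orbit directions are orthogonal to the tangent spaces of $\mu_T\inv(0)$. So $H\cdot Y$ is isotropic at its general points, which proves the claim.

The points of $\cX^4_n$ with stabilizer conjugate to $H$ form a stratum which is locally $T^H$. By the claim, its preimage in $\mu\inv(0)$ has dimension at most
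\[
\dim G/H+\dim T^H+\tfrac12\dim T_0=\tfrac12\dim\bN+\tfrac12\dim T^H.
\]
The degree $j$ of the $0$-cycle is constant on this stratum, as $\dim V^H=2(n-j)$. Hence $\dim T^H\le4(n-j)+2j$, and the preimage has codimension $\ge j$.

So in codimension one we need only consider $j=1$. Then $V=V^H\oplus V_0$ with $\dim V_0=2$ and $H=\Sp(V_0)$. Comparing the $H$-modules $\bN$ and $\fk/\Lie H$, we get $T_0\cong\Hom(W,V_0)$. The zero fibre in $T_0$ is
\[
\{(u,v)\in W\times W\mid(u,u)=(u,v)=(v,v)=0\}.
\]
It has dimension $5$. Where $u\ne0$, the first two equations define a smooth variety, and the third is a nondegenerate quadratic form on the plane $u^\perp/\cc u$. The same holds with $u,v$ exchanged. So away from the origin there are at worst double normal crossings.

Thus $\mu\inv(0)$ is Cohen--Macaulay and seminormal in codimension one. Hence it is seminormal \cite[\S2]{GT}. By \cite{Sw}, a reduced ring is seminormal if and only if every solution of $a^3=b^2$ is $(c^2,c^3)$ for a unique $c$. By the uniqueness, this property passes to invariants.
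\end{proof}

\subsection{The tensor product on the boundary}
By (C) and (D), the maps $(E_1,E_2)\mapsto E_1\otimes E_2$ and $E\mapsto\ad E$ extend to equivariant morphisms
\[
\nu\colon\cU_{m_1}\times\cU_{m_2}\to\cX^4_{m_1+m_2},\qquad\nu'\colon\cU_m\to\cX^3_{2m}.
\]
Indeed, the sources are normal, their boundaries have codimension $\ge2$, and the targets are affine. In $\cX_n^4$ the bundles form a smooth dense open subset with complement of codimension $\ge2$. So the regular functions on this subset are those of the normalization. In other words,
\begin{equation}\label{eq: normalization}
\nu\colon\bigsqcup_{n_1+n_2=n}\cU_{n_1}\times\cU_{n_2}\to\cX_n^4
\end{equation}
is the normalization.

\begin{lem}\label{lem: bundle part}
The bundle part of $\nu((E_1,Z_1),(E_2,Z_2))$ is $E_1\otimes E_2$. The bundle part of $\nu'(E,Z)$ is $\ad E$.
\end{lem}

\begin{proof}
We treat $\nu$. The proof for $\nu'$ is identical. Choose a $\cc[[s]]$-point of $\cU_{m_1}\times\cU_{m_2}$ through the given point, with generic point in $\cM_{m_1}\times\cM_{m_2}$. After a finite extension of $\cc[[s]]$, we can lift its two components and its image under $\nu$ to ADHM data.

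The monads of these data define framed vector bundles $\cE_1,\cE_2,\cE$ on $\pp^2_{\cc[[s]]}$ minus finitely many points of the special fibre, none of them on the line at infinity $l_\infty$. On the special fibre they agree with the bundle parts $E_1,E_2,E$ of the three points. This is because, by (B), the composition factors of an ADHM datum are its regular part and one-dimensional unframed data, and the monad of the latter is exact away from one point of $\aaa^2$.

After a further extension, there is a framed isomorphism $\phi\colon\cE_1\otimes\cE_2\to\cE$ over the generic point. Let $k\ge0$ be minimal such that $s^k\phi$ is regular. Its reduction extends over the missing points to a homomorphism $\phi_0\colon E_1\otimes E_2\to E$. If $k>0$, then $\phi_0$ is nonzero and vanishes on $l_\infty$. This is impossible, as both bundles are trivial on a general line. So $k=0$ and $\phi_0$ is the identity on $l_\infty$. Its determinant is then a nonzero constant, so $\phi_0$ is a framed isomorphism. It respects the bilinear forms, since it does so on $l_\infty$.
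\end{proof}

\subsection{Proof of Theorem \ref{th: SO}}
Let $\Psi^l\subset\cc[\cX_n^4]$ be the ideal of the points whose bundle part $E_1\otimes E_2$ has $c_2(E_1)+c_2(E_2)<l$. Composing $\nu$ with direct sum gives morphisms $\cU_{m_1}\times\cU_{m_2}\times S^{n-l}\aaa^2\to\cX_n^4$ for $m_1+m_2=l$. By Lemma \ref{lem: bundle part}, pullback along them gives an equivariant injection
\begin{equation}\label{eq: SO4}
\Psi^l/\Psi^{l+1}\to\bigoplus_{m_1+m_2=l}I_{m_1}\otimes I_{m_2}\otimes\Lambda_{n-l}.
\end{equation}
Also $\Psi^{n+1}=0$, as $\cX_n^4$ is reduced. We show that \eqref{eq: SO4} is surjective.

Let $f_1\in I_{m_1}$ and $f_2\in I_{m_2}$, and take $\tilde f_1,\tilde f_2$ as in Theorem \ref{th: Sp} (3). Consider the function
\[
(E_1\otimes E_2,Z)\mapsto\tilde f_1(E_1)\tilde f_2(E_2)
\]
on the set of points of $\cX_n^4$. By Lemma \ref{lem: bundle part}, its pullback to the normalization \eqref{eq: normalization} is regular. By Lemma \ref{lem: seminormal}, it is itself regular. It vanishes unless $c_2(E_1)\ge m_1$ and $c_2(E_2)\ge m_2$. So it lies in $\Psi^l$, and its image is $f_1\otimes f_2\otimes1$ in one summand and $0$ in the others.

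The image of \eqref{eq: SO4} is stable under multiplication by $\tr(B_1^aB_2^b)$. On the chosen summand this function acts as $g\otimes1+2\otimes p_{ab}$. Here $g\in\cc[\cU_{m_1}\times\cU_{m_2}]$, and $p_{ab}=\sum x^ay^b\in\Lambda_{n-l}$ is a power sum. Multiplication by $g$ preserves $I_{m_1}\otimes I_{m_2}$. So if the image contains $I_{m_1}\otimes I_{m_2}\otimes p$, it contains $I_{m_1}\otimes I_{m_2}\otimes p_{ab}\,p$. The power sums generate $\Lambda_{n-l}$. Hence \eqref{eq: SO4} is bijective.

For $\SO(3)$, let $\Psi^m\subset\cc[(\cX_n^3)_\red]$ be the ideal of the points whose bundle part $\ad E$ has $c_2(E)<m$. Using $\nu'$, we get in the same way an injection
\begin{equation}\label{eq: SO3}
\Psi^m/\Psi^{m+1}\to I_m\otimes\Lambda_{n-2m}.
\end{equation}
Extending $i$ by zero on $W\oplus\cc$ defines a morphism $\cX_n^3\to\cX_n^4$. It sends $(\ad E,Z)$ to $(E\otimes E,Z)$, as $E\otimes E=\ad E\oplus\cO$. For $f\in I_m$, the function $(E_1\otimes E_2,Z)\mapsto\tilde f(E_1)$ is regular on $\cX^4_n$, as above. Its pullback lies in $\Psi^m$ and maps to $f\otimes1$. Multiplication by traces now shows that \eqref{eq: SO3} is bijective.

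Finally, the seminormalization of $(\cX_n^3)_\red$ has the same points, and the morphisms from the normal varieties $\cU_m\times S^{n-2m}\aaa^2$ lift to it. So its coordinate ring has a filtration whose quotients also inject into $I_m\otimes\Lambda_{n-2m}$. As \eqref{eq: SO3} is already surjective, the two rings coincide. \qed

\end{document}
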